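\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\x}{{\boldsymbol x}}
\newcommand{\y}{{\boldsymbol y}}
\newcommand{\z}{{\boldsymbol z}}
\newcommand{\w}{{\boldsymbol w}}
\newcommand{\g}{{\boldsymbol g}}
\newcommand{\h}{{\boldsymbol h}}
\newcommand{\q}{{\boldsymbol q}}
\newcommand{\bb}{{\boldsymbol b}}
\newcommand{\bc}{{\boldsymbol c}}
\newcommand{\bd}{{\boldsymbol d}}
\newcommand{\bu}{{\boldsymbol u}}
\newcommand{\bv}{{\boldsymbol v}}
\newcommand{\de}{{\boldsymbol\delta}}
\newcommand{\ga}{{\boldsymbol\gamma}}
\newcommand{\te}{{\boldsymbol\theta}}
\newcommand{\Q}{{\bf Q}}
\newcommand{\zero}{{\bf 0}}
\newcommand{\R}{\mathbb R}
\newcommand{\cP}{\mathcal P}
\newcommand{\xls}{\hat{\x}_{\mathrm{LS}}}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Computing Admissible Estimators}
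\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the estimation of a deterministic vector from linear measurements in colored Gaussian noise. Every inadmissible estimator is dominated by an admissible one, and we ask whether the latter can be computed. We attach to an estimator a tail index, which describes its behavior at high signal-to-noise ratio, and prove that an admissible improvement is computable whenever the index is below one. This covers the positive-part James--Stein estimator and the blind minimax estimators, for any noise covariance. The threshold is sharp. In every dimension $m\ge3$, we construct a smooth, polynomial-time estimator of index one which dominates least squares, and each of whose admissible improvements solves the halting problem. Thus, the complete class theorem has no general constructive form. Approximate improvement is also intractable. If one-way functions exist, there is a simple estimator dominating least squares which every efficient admissible estimator fails to match, at some parameter value, by a $1-o(1)$ fraction of the entire least-squares error.
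\end{abstract}

\section{Introduction}

Many tasks in signal processing and statistics call for the recovery of a deterministic vector $\x$ from measurements $\y={\bf H}\x+\w$, where $\w$ is Gaussian noise. The usual tool is the least-squares (LS) estimator, and the usual measure of quality is the mean-squared error (MSE). Since the MSE varies with $\x$, estimators are only partially ordered. We say that one estimator \emph{improves} another if its MSE is nowhere higher, and \emph{dominates} it if, in addition, its MSE is somewhere lower. Domination is \emph{strict} if the MSE is lower everywhere. An estimator which cannot be dominated is \emph{admissible}.

The LS estimator is inadmissible in three or more dimensions \cite{stein56}, and many simple rules dominate it. These include the James--Stein estimator and its positive part \cite{james61,baranchik64}, Bock's estimator \cite{bock75}, and the blind minimax estimators (BMEs) of Ben-Haim and Eldar \cite{bme}. Such rules are typically inadmissible themselves. The complete class theorem \cite{wald50,lehmann98} guarantees that each has an admissible improvement, and this is the standard reason for restricting attention to admissible or Bayesian methods. However, the theorem does not say how to find the improvement.

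Among linear estimators, an improvement which is admissible within the class can always be constructed \cite{eldar06}. As Ben-Haim and Eldar point out \cite{bme}, the nonlinear problem is much harder, and its known nontrivial solutions are complicated. Progress has been made one estimator at a time. Admissible improvements are known for LS \cite{strawderman71,berger76} and for the James--Stein estimator \cite{kubokawa91}. Thirty years passed before any explicit estimator was shown to dominate the positive-part rule \cite{shao94}, and that estimator is again inadmissible. We know of no published construction of an admissible one; see \cite{maruyama07,maruyama26} for related work. Maruyama and Strawderman \cite{ms21} note that the task is difficult even when the starting point is a generalized Bayes estimator.

In this paper, we treat the general problem and obtain three results. First, an admissible improvement can be computed for every estimator with a sufficiently regular tail, including the positive-part rule and the BMEs (Theorem~\ref{th:pos}). Second, exactly at the boundary of this condition, there is an estimator of James--Stein form which has no computable admissible improvement (Theorem~\ref{th:neg}). Third, under a standard cryptographic assumption, efficient admissible estimators cannot even approximately match all efficient estimators in high dimensions (Theorem~\ref{th:hard}). The first two results are unconditional.

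It is known that conditioning on data can be uncomputable \cite{afr19} or computationally hard \cite{liu26} in a \emph{specified} Bayesian model. Such results leave the designer free to choose another prior. Our lower bounds hold for every admissible estimator with the required MSE, whatever prior it may come from.

Section~\ref{se:setting} describes the setting. In Section~\ref{se:canon}, the search for an admissible improvement is reduced to the evaluation of one real number. Section~\ref{se:pos} evaluates this number for Stein-type estimators. The two impossibility results appear in Sections~\ref{se:neg} and~\ref{se:hard}, and their scope is discussed in Section~\ref{se:discuss}.

Vectors and matrices are set in boldface, $\|\cdot\|$ is the Euclidean norm, and $(a)_+=\max(a,0)$. The letters $C$ and $c$ denote positive constants which may change between occurrences. They may depend on the model and on the estimators under discussion, but never on a prior. In Section~\ref{se:hard}, they are also independent of the dimension.

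\section{Estimation and Computation}
\label{se:setting}

Let $\y={\bf H}\x+\w$, where $\x\in\R^m$, the matrix ${\bf H}$ has full column rank, and $\w\sim\mathcal N(\zero,{\bf C}_\w)$ with ${\bf C}_\w$ positive definite. Set $\Q={\bf H}^T{\bf C}_\w^{-1}{\bf H}$. The statistic
\[
\z={\bf H}^T{\bf C}_\w^{-1}\y\sim\mathcal N(\Q\x,\Q)
\]
is sufficient, and $\xls=\Q^{-1}\z$. An \emph{estimator} is a Borel function $\de(\z)$ whose MSE
\[
R(\de,\x)=E\|\de(\z)-\x\|^2
\]
is finite for all $\x$. The MSE is then continuous in $\x$, as for any integral in an exponential family. Estimators which agree almost everywhere are identified, and the continuous version is used when there is one. We write
\[
\de(\z)=\xls+\g(\z)
\]
and call $\g$ the \emph{correction} of $\de$. An estimator is \emph{monotone} if $(\de(\z)-\de(\z'))^T(\z-\z')\ge0$ for all $\z,\z'$.

By a \emph{prior} we mean a finite, nonzero measure $\pi$ of compact support. Let $\phi$ be the density of $\mathcal N(\zero,\Q)$. The marginal density and the posterior mean are
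\begin{align*}
p_\pi(\z)&=\int\phi(\z-\Q\x)\,\pi(d\x),\\
\de_\pi(\z)&=E\{\x|\z\}=\xls+\nabla\log p_\pi(\z).
\end{align*}
Define the \emph{Bayes regret}
\[
B(\de,\pi)=\int\|\de-\de_\pi\|^2p_\pi\,d\z .
\]
By the orthogonality principle, any two estimators satisfy
\begin{equation}\label{eq:regret}
\int[R(\de,\x)-R(\de',\x)]\,\pi(d\x)=B(\de,\pi)-B(\de',\pi).
\end{equation}
We also use the norm $\|\de\|_0^2=\int\|\de\|^2\phi\,d\z=R(\de,\zero)$.

A function is \emph{computable} if an algorithm, given $k$ and access to rational approximations of the argument, returns its value to within $2^{-k}$ \cite{weihrauch}. Such functions are continuous, and their integrals over balls of computable radius can be computed. We take $\Q$ to have rational entries, so that the model itself presents no computational difficulty.

\section{The Canonical Admissible Improvement}
\label{se:canon}

Among all improvements of $\de$, let us choose the one with the lowest MSE at the origin. This is a restricted Bayes problem in the sense of Hodges and Lehmann \cite{hodges52}. To describe its dual, let $\cP$ be the set of priors with $\pi(\{\zero\})\ge1$, and put
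\[
V(\de)=\inf_{\pi\in\cP}B(\de,\pi).
\]
Call a prior \emph{rational} if it has finitely many atoms, with rational locations and weights. The following theorem is a quantitative form of the classical duality behind Stein's admissibility condition \cite{stein55}.

\begin{theorem}\label{th:canon}
Every estimator $\de$ has a unique improvement $\de^*$ of minimal MSE at $\zero$. The estimator $\de^*$ is admissible, and
\begin{equation}\label{eq:gap}
\|\de_\pi-\de^*\|_0^2\le B(\de,\pi)-V(\de),\qquad\pi\in\cP .
\end{equation}
Moreover, $V(\de)$ is approached by rational priors.
\end{theorem}

\begin{proof}
Enumerate the rational vectors as $\x_1,\x_2,\ldots$, and let $\mathcal F_k$ consist of those $\bd\in L^2(\phi)$ for which
\[
R(\bd,\x_i)\le R(\de,\x_i)+1/k,\qquad i\le k.
\]
These sets are convex and decreasing, and they are closed by Fatou's lemma. Since $R(\bd,\cdot)$ is lower semicontinuous and $R(\de,\cdot)$ is continuous, their intersection is the set of improvements of $\de$. This set has a unique element $\de^*$ of minimal norm. By weak compactness, $v_k=\min_{\mathcal F_k}\|\bd\|_0^2$ increases to $\|\de^*\|_0^2$. Any improvement of $\de^*$ equals $\de^*$ by uniqueness, so $\de^*$ is admissible.

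Put $V_0=R(\de,\zero)-R(\de^*,\zero)$. For $\pi\in\cP$, identity \eqref{eq:regret} and the bound $p_\pi\ge\phi$ give
\[
V_0\le B(\de,\pi)-B(\de^*,\pi)\le B(\de,\pi)-\|\de^*-\de_\pi\|_0^2 .
\]
It remains to show that $V_0$ is approached by rational priors.

The estimator $\de$ satisfies the constraints of $\mathcal F_k$ strictly. Hence there are Lagrange multipliers $\lambda_i\ge0$ \cite[Sec.~8.3]{luenberger} such that
\[
v_k\le R(\bd,\zero)+\sum_{i\le k}\lambda_i\left[R(\bd,\x_i)-R(\de,\x_i)-1/k\right]
\]
for all $\bd$. Let $\pi_k$ be the sum of a unit mass at $\zero$ and masses $\lambda_i$ at $\x_i$. Taking $\bd=\de_{\pi_k}$ yields $B(\de,\pi_k)\le R(\de,\zero)-v_k\to V_0$. The weights can be made rational, since $B$ is continuous in them.
\end{proof}

The next lemma turns \eqref{eq:gap} into a pointwise bound.

\begin{lemma}\label{le:reg}
Suppose $\|\de_\pi\|_0\le A$, and let $r>0$. Then $\de_\pi$ is monotone. Furthermore, there are $K,\epsilon>0$, computable from $\Q$, $A$ and $r$, such that $\de_\pi$ extends holomorphically, with norm at most $K$, to the complex ball of radius $\epsilon$ about any real $\z$ with $\|\z\|\le r$.
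\end{lemma}

\begin{proof}
We have $\de_\pi=\nabla\Phi$ for the convex function
\[
\Phi(\z)=\log\int e^{\x^T\z-\x^T\Q\x/2}\,\pi(d\x),
\]
so $\de_\pi$ is monotone. If $\bv=\de_\pi(\z)\ne\zero$, monotonicity gives $\|\de_\pi\|\ge\|\bv\|/3$ on the unit ball centered at $\z+2\bv/\|\bv\|$. The assumption $\|\de_\pi\|_0\le A$ therefore yields a computable bound $\|\de_\pi(\z)\|\le L$ for $\|\z\|\le r+1$.

For $\|\z\|\le r$ and a unit vector $\bu$, it follows that
\[
E\{e^{\bu^T\x}|\z\}=e^{\Phi(\z+\bu)-\Phi(\z)}\le e^L .
\]
Applying this along the coordinate axes and using convexity, we obtain $E\{e^{\|\x\|/m}|\z\}\le2e^L$. The extension is
\[
\de_\pi(\z+\boldsymbol\zeta)=E\{\x e^{\boldsymbol\zeta^T\x}|\z\}\big/E\{e^{\boldsymbol\zeta^T\x}|\z\}.
\]
When $\|\boldsymbol\zeta\|\le e^{-L}/(8m)$, the denominator is within $1/2$ of $1$, and the numerator has norm at most $4me^L$.
\end{proof}

By Cauchy's estimates, the estimators in Lemma~\ref{le:reg} share a computable Lipschitz constant on each ball. For such functions, closeness in $\|\cdot\|_0$ implies uniform closeness on each ball, at a computable rate. This has two consequences. The qualitative part of the first is classical \cite{brown71}.

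\begin{proposition}\label{pr:canon}
(a) An admissible estimator $\de$ satisfies $V(\de)=0$, is monotone, and obeys the bounds of Lemma~\ref{le:reg} for some $A$.

(b) Let $\de$ be computable with bounded correction. If $V(\de)$ is a computable number, then $\de^*$ is computable. In any case, $\de^*$ can be computed with an oracle for the halting problem.
\end{proposition}

\begin{proof}
If $\pi\in\cP$ and $B(\de,\pi)\le V(\de)+1$, then $\|\de_\pi\|_0\le\|\de\|_0+1$ by \eqref{eq:gap}. Thus $\de_\pi\to\de^*$ locally uniformly as $B(\de,\pi)\to V(\de)$, at a computable rate. Monotonicity passes to the limit, as do the holomorphic extensions, by Montel's theorem. When $\de$ is admissible we have $\de^*=\de$, which proves (a).

In (b), the number $B(\de,\pi)$ is computable for rational $\pi$, since its integrand is computable and has known Gaussian tails. We enumerate the rational priors in $\cP$ until $B(\de,\pi)$ is found to be sufficiently close to $V(\de)$, and return $\de_\pi(\z)$. Finally, $V(\de)$ is the infimum of a computable sequence, and a halting oracle can evaluate such an infimum.
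\end{proof}

Thus, a convergent sequence of approximations is always available. The whole difficulty lies in knowing when to stop.

\section{Improvement of Stein-Type Estimators}
\label{se:pos}

\subsection{Motivation}

The corrections used in practice decay like $1/\|\z\|$, with a coefficient that may depend on direction. To measure departure from this behavior, define the \emph{tail index}
\begin{equation}\label{eq:kappa}
\kappa(\de)=\inf_\beta\,\limsup_{\|\z\|\to\infty}\,
\Bigl|\z^T\g(\z)-\beta\Bigl(\frac{\z}{\|\z\|}\Bigr)\Bigr|\log\|\z\| ,
\end{equation}
where $\beta$ ranges over real functions on the unit sphere.

For example, the spherical BME \cite{bme} has
\[
\z^T\g(\z)=-\frac{\epsilon_0\,\z^T\Q^{-1}\z}{\epsilon_0+\|\Q^{-1}\z\|^2},
\qquad\epsilon_0=\operatorname{Tr}(\Q^{-1}).
\]
This differs from a function of direction by $O(\|\z\|^{-2})$, so that $\kappa=0$. More generally, $\kappa=0$ whenever, outside some ball,
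\[
\g(\z)=-{\bf A}\z/(a+\z^T{\bf D}\z)
\]
for a constant $a$, a matrix ${\bf A}$ and a positive definite ${\bf D}$. The ellipsoidal BME with rational exponent, the positive-part BME, and the positive parts of the James--Stein and Bock shrinkage estimators are all of this form. They are also computable, with bounded corrections.

\subsection{Computability}

\begin{theorem}\label{th:pos}
Let $\de$ be a computable estimator with bounded correction, and suppose that $\kappa(\de)<1$. Then its admissible improvement $\de^*$ is computable.
\end{theorem}

No symmetry or differentiability is required of $\de$, and there is no condition on the eigenvalues of $\Q$. In particular, for each $m\ge3$, there is an algorithm which evaluates an admissible estimator dominating the positive-part James--Stein rule.

To prove the theorem, we will show that distant parts of a prior can be discarded at a controlled cost. The key is the following Hardy-type inequality, which holds uniformly over priors. Let
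\[
W(\z)=\left[(e+\|\z\|)\log(e+\|\z\|)\right]^{-2}.
\]

\begin{lemma}\label{le:hardy}
Suppose $\de$ is inadmissible, has bounded correction, and satisfies $\kappa(\de)<1$. Then, for every prior $\pi$,
\[
\int Wp_\pi\,d\z\le C\,B(\de,\pi).
\]
\end{lemma}

\begin{proof}
Put $f=\sqrt{p_\pi}$ and $D=\|2\nabla f-f\g\|$, so that $B=B(\de,\pi)=\int D^2$. By \eqref{eq:regret}, $B(\de^*,\pi)\le B$, and hence
\[
\int\|\de-\de^*\|^2f^2\le4B.
\]
Since $\de\ne\de^*$, there is a bounded set $\mathcal A$ of positive measure, independent of $\pi$, for which $\int_{\mathcal A}f^2\le CB$.

We first extend this bound to any fixed ball $\mathcal D\supset\mathcal A$. Because $\g$ is bounded, Gronwall's inequality gives
\[
f(\z)\le Cf(\z')+C\int_0^1D\bigl(\z'+\tau(\z-\z')\bigr)\,d\tau
\]
for $\z\in\mathcal D$ and $\z'\in\mathcal A$. Square this inequality and integrate over both points. In the last term, integrate first over $\z$ when $\tau\ge1/2$, and first over $\z'$ otherwise. The Jacobian factor is then at most $2^m$, and we obtain
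\begin{equation}\label{eq:local}
\int_{\mathcal D}f^2\le CB .
\end{equation}

Next, choose $\beta$, $\kappa'<1$ and $r_0>e$ such that the expression under the limit in \eqref{eq:kappa} is at most $\kappa'$ for $\|\z\|\ge r_0$. Let $\chi(r)$ increase smoothly from $0$ at $r_0$ to $1$ at $2r_0$, and be constant elsewhere. Fix a unit vector $\bu$, and write $\z=r\bu$, $s=\log r$, and
\[
F(s)=r^{(m-2)/2}\chi(r)f(r\bu).
\]
A change of variables gives
\begin{multline}\label{eq:ray}
\int\bigl|2\partial_r(\chi f)-(\bu^T\g)\chi f\bigr|^2r^{m-1}dr\\
=\int\bigl|2F'-(m-2+\z^T\g)F\bigr|^2ds .
\end{multline}
The function $F$ vanishes for $s\le\log r_0$ and decays rapidly at infinity. Thus, for any real constant $\gamma$,
\[
\int|2F'-\gamma F|^2=4\int F'^2+\gamma^2\int F^2\ge\int\frac{F^2}{s^2},
\]
by the one-dimensional Hardy inequality. Take $\gamma=m-2+\beta(\bu)$, and recall that $|\z^T\g-\beta(\bu)|\le\kappa'/s$. The triangle inequality shows that \eqref{eq:ray} is at least $(1-\kappa')^2\int F^2/s^2$. Integrating over $\bu$,
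\[
(1-\kappa')^2\int\frac{\chi^2f^2}{r^2\log^2r}\,d\z\le2B+8\int\chi'^2f^2\,d\z .
\]
The lemma follows from this and \eqref{eq:local}.
\end{proof}

We now truncate the prior. The cutoff is of the kind used in admissibility proofs \cite{brown71,ms21}, and the comparison through two posterior samples follows an idea of Eaton \cite{eaton92}.

\begin{proof}[Proof of Theorem~\ref{th:pos}]
If $\de$ is admissible there is nothing to prove, so assume otherwise. We abbreviate $B(\de,\pi)$ to $B(\pi)$. The weight $W$ satisfies
\begin{equation}\label{eq:peetre}
W(\z')\le W(\z)\,(1+\|\z-\z'\|)^4 .
\end{equation}
Consequently, Lemma~\ref{le:hardy} implies
\begin{equation}\label{eq:mass}
\int W(\Q\x)\,\pi(d\x)\le C\int Wp_\pi\le CB(\pi).
\end{equation}

For an integer $N\ge1$, let
\[
\xi(\x)=\left(1-N^{-1}\log\log(e+\|\Q\x\|)\right)_+ .
\]
If $\pi\in\cP$, then $\xi^2\pi\in\cP$. All conditional expectations below refer to $\pi$. With $a^2=E\{\xi^2|\z\}\in(0,1]$, we have
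\[
p_{\xi^2\pi}=a^2p_\pi,\qquad
\de_{\xi^2\pi}=\de_\pi+a^{-2}\operatorname{Cov}(\xi^2,\x|\z).
\]
Let $\x,\x'$ be independent posterior samples. The covariance equals $\frac12E\{(\xi(\x)^2-\xi(\x')^2)(\x-\x')|\z\}$. By the Cauchy--Schwarz inequality, its norm is at most $a\sqrt T$, where
\[
T(\z)=E\left\{(\xi(\x)-\xi(\x'))^2\|\x-\x'\|^2\,\middle|\,\z\right\}.
\]
The triangle inequality in $L^2(p_\pi)$ now yields
\begin{equation}\label{eq:trunc}
\sqrt{B(\xi^2\pi)}\le\sqrt{B(\pi)}+\Bigl(\int Tp_\pi\Bigr)^{1/2}.
\end{equation}

As a function of $\Q\x$, the cutoff $\xi$ has gradient of norm at most $\sqrt W/N$. Applying \eqref{eq:peetre} on the segment from $\Q\x$ to $\Q\x'$, we find
\[
T(\z)\le CN^{-2}W(\z)\,E\{(1+\|\z-\Q\x\|)^8|\z\}.
\]
Use \eqref{eq:peetre} again to replace $W(\z)$ by $W(\Q\x)$. Since Gaussian moments are finite, \eqref{eq:mass} gives $\int Tp_\pi\le CN^{-2}B(\pi)$. Therefore, by \eqref{eq:trunc},
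\[
B(\xi^2\pi)\le(1+C/N)^2B(\pi).
\]

The prior $\xi^2\pi$ is supported where $e+\|\Q\x\|\le\exp(e^N)$. If $B(\pi)\le V(\de)+1$, then by \eqref{eq:mass} its mass is at most $C\exp(2e^N+2N)$. There is thus a computable sequence of positive integers $L_N$ such that the infimum $V_N$ of $B$, over priors in $\cP$ whose mass and support radius are at most $L_N$, satisfies
\begin{equation}\label{eq:rate}
V(\de)\le V_N\le(1+C/N)^2\,V(\de).
\end{equation}

It remains to compute $V_N$. For the priors in question,
\[
B(\pi)=\int R(\de,\x)\,d\pi-\inf_{\sup\|\bd\|\le L_N}\int R(\bd,\x)\,d\pi .
\]
Differentiating under the integral sign shows that all of these MSE functions have a common computable bound and Lipschitz constant on $\|\x\|\le L_N$. Moving the mass of $\pi$ toward the origin onto a fine grid, and rounding the weights down to multiples of a small unit fraction, therefore changes $B$ by a known, arbitrarily small amount. Hence $V_N$ can be approximated by a finite search. By \eqref{eq:rate}, $V(\de)$ is computable, and Proposition~\ref{pr:canon}(b) completes the proof.
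\end{proof}

\section{An Estimator with No Computable Admissible Improvement}
\label{se:neg}

We next show that the condition $\kappa<1$ cannot be relaxed to $\kappa\le1$. The obstruction applies to all admissible improvements, and even to admissible estimators which match the given one only at high signal-to-noise ratio.

\begin{theorem}\label{th:neg}
For every $m\ge3$ and every $\Q$, there is a smooth estimator $\de$ with bounded correction and $\kappa(\de)=1$ such that:

(a) $\de$ strictly dominates LS, and can be evaluated to within $2^{-k}$ in time polynomial in $k$ and $\log(2+\|\z\|)$.

(b) If $\de'$ is admissible and, for some constant $C$,
\begin{equation}\label{eq:slack}
R(\de',\x)\le R(\de,\x)+C(1+\|\x\|)^{-3}\quad\text{for all }\x,
\end{equation}
then the halting problem can be decided with an oracle for the values of $\de'$ on any one ball. In particular, $\de'$ is not computable on any ball.
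\end{theorem}

By Proposition~\ref{pr:canon}(b), a halting oracle also suffices to compute one admissible improvement. The theorem therefore identifies the exact degree of unsolvability of the problem.

\subsection{Construction}

We encode the halting problem in a convergent series, as in Specker's construction \cite{specker49}. Number the Turing machines $i=1,2,\ldots$, and let $T_i\le\infty$ be their running times on empty input. Put $c_0=1$ and
\[
c_j=\sum_{i:\,\max(i,T_i)=j}2^{-i},\qquad j\ge1 .
\]
Each $c_j$ is computable in time polynomial in $j$. Infinitely many are positive, and $\sum_jc_j\le2$. With $\lambda_j=2^{-j}$, define for $s\ge4$
\begin{gather*}
\rho(s)=\sum_{j\ge0}c_js^{-\lambda_j},\qquad\omega(s)=-\rho'(s),\\
\eta(s)=\frac{\sum_jc_j\lambda_j^2s^{-\lambda_j}}{\sum_jc_j\lambda_js^{-\lambda_j}},\qquad
a(s)=m-2-\frac{1+\eta(s)}s .
\end{gather*}
Writing $t=1+\|\z\|^2$ and $s=s(\z)=4+\frac12\log t$, the estimator is
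\begin{equation}\label{eq:hardest}
\de(\z)=\xls-\frac{a(s)}{1+\|\z\|^2}\,\z .
\end{equation}
For $\Q={\bf I}$, this is a shrinkage rule in which the James--Stein constant $m-2$ is approached slowly from below.

\begin{proof}[Proof of Theorem~\ref{th:neg}(a)]
The number $\eta$ is a weighted mean of the $\lambda_j$, and $-s\eta'$ is their variance under the same weights. Hence $0<\eta\le1$ and $-1\le s\eta'\le0$. If $c_J>0$, the relative weights of the indices $j<J$ vanish as $s\to\infty$, so that $\eta\to0$. Thus
\[
\tfrac12\le a<m-2,\qquad 0<a'\le3/s^2 ,
\]
and $\z^T\g=-(m-2)+(1+o(1))/\log\|\z\|$. This gives $\kappa(\de)=1$.

By Stein's identity \cite{stein81}, the MSE of $\de$ minus that of LS is the expectation of $2\dv\g+\|\g\|^2$. Direct differentiation gives
\begin{align*}
2\dv\g+\|\g\|^2&=-\frac{2ma}t+(4a+a^2-2a')\frac{\|\z\|^2}{t^2}\\
&\le-\frac at\,(2m-4-a)<0 .
\end{align*}
Finally, truncating either series in $\eta$ after index $J$ causes an error of at most $2^{-J}$, while the denominator is at least $1/s$. This proves the bound on running time.
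\end{proof}

\subsection{Uncomputability}

Since $-\omega'/\omega=(1+\eta)/s$, the correction in \eqref{eq:hardest} is $\g=\nabla\log M$, where
\[
M(\z)=t^{1-m/2}/\omega(s).
\]
From $s^{-2}\le\omega\le1$ we obtain
\begin{equation}\label{eq:M}
t^{1-m/2}\le M\le s^2t^{1-m/2},\qquad\int Mt^{-3/2}\,d\z<\infty .
\end{equation}
In the radial variable $r=\|\z\|$ we have $ds=r\,dr/t$, and so
\begin{equation}\label{eq:brown}
J=\int_1^\infty\frac{dr}{Mr^{m-1}}=\int_{r\ge1}\Bigl(\frac t{r^2}\Bigr)^{m/2}\omega\,ds<\infty .
\end{equation}
This is the integral in Brown's admissibility test \cite{brown71}, and $\rho$ is comparable to its tail. We will show that an admissible improvement reveals how quickly the integral converges. Given $\de'$, put $\h=\de'-\de$ and
\[
\mathcal E(S)=\int_{s(\z)\le S}\|\h\|^2M\,d\z .
\]

\begin{lemma}\label{le:upper}
If $\de'$ satisfies \eqref{eq:slack}, then $\mathcal E(S)\le C/\rho(S)$ for all $S\ge5$.
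\end{lemma}

\begin{proof}
Let
\[
\xi(\te)=\min\left\{1,\bigl(2\rho(s(\te))/\rho(S)-1\bigr)_+\right\}.
\]
This function is Lipschitz and equals $1$ where $s\le S$. It has compact support because $\rho\to0$. Let $\pi$ be the prior under which $\te=\Q\x$ has density $M\xi^2$. Then $p_\pi=(M\xi^2)*\phi$, and differentiating the first factor gives
\[
\nabla\log p_\pi(\z)=E\{\g(\te)+2\nabla\xi(\te)/\xi(\te)\,|\,\z\}.
\]
By Jensen's inequality,
\begin{multline}\label{eq:jensen}
B(\de,\pi)\le2\iint\|\g(\te)-\g(\z)\|^2M(\te)\phi(\z-\te)\,d\z\,d\te\\
+8\int M\|\nabla\xi\|^2\,d\te .
\end{multline}
The Jacobian of $\g$ is $O(1/t)$. Hence
\[
\|\g(\te)-\g(\z)\|\le C(1+\|\z-\te\|)^3/(1+\|\te\|^2),
\]
and the first term in \eqref{eq:jensen} is a finite constant by \eqref{eq:M}. In polar coordinates, the second term is at most
\[
\frac C{\rho(S)^2}\int_S^\infty\Bigl(\frac{r^2}t\Bigr)^{m/2}\omega(s)\,ds\le\frac C{\rho(S)} .
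\]
Since $\rho\le2$, we conclude that $B(\de,\pi)\le C/\rho(S)$.

Equations \eqref{eq:regret}, \eqref{eq:slack} and \eqref{eq:M} give $B(\de',\pi)\le B(\de,\pi)+C$. Therefore
\[
\int\|\h\|^2p_\pi\le2B(\de,\pi)+2B(\de',\pi)\le C/\rho(S).
\]
The ball $\{s\le S\}$ has radius greater than $1$. Its intersection with a unit ball about any of its points contains a ball of radius $1/2$. As $\log M$ is Lipschitz, it follows that $p_\pi\ge cM$ on $\{s\le S\}$, with $c$ independent of $S$. This proves the lemma.
\end{proof}

\begin{lemma}\label{le:infinite}
If $\de'$ is admissible, then $\mathcal E(S)\to\infty$ as $S\to\infty$.
\end{lemma}

\begin{proof}
We use a variant of Brown's argument along rays \cite{brown71}. Suppose that $\int\|\h\|^2M<\infty$. By \eqref{eq:brown} and the Cauchy--Schwarz inequality, $\int_1^\infty\|\h(r\bu)\|\,dr$ is finite for almost every unit vector $\bu$. It is therefore bounded by a constant $A$ on a set $\mathcal U$ of directions having positive measure.

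Let $\pi\in\cP$, and put $f=\sqrt{p_\pi/M}$ and $D=\|2\nabla f-f\h\|$. Then $B(\de',\pi)=\int D^2M$. Since $p_\pi\ge\phi$, we have $f\ge c$ on the unit sphere. Also, $f\to0$ at infinity by \eqref{eq:M}. For $\bu\in\mathcal U$, differentiate
\[
f(r\bu)\exp\Bigl(-\tfrac12\int_1^r\bu^T\h(\tau\bu)\,d\tau\Bigr)
\]
with respect to $r$, and integrate over $r\ge1$. This gives
\[
c\le e^{A/2}\int_1^\infty D\,dr\le e^{A/2}\Bigl(J\int_1^\infty D^2Mr^{m-1}dr\Bigr)^{1/2}.
\]
Squaring and integrating over $\mathcal U$ bounds $B(\de',\pi)$ away from zero, uniformly in $\pi\in\cP$. This contradicts Proposition~\ref{pr:canon}(a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:neg}(b)]
Suppose first that $\de'$ can be evaluated everywhere, so that $\mathcal E(S)$ can be computed. Fix an integer $C$ for which Lemma~\ref{le:upper} holds. Given $i$, search for an integer $S\ge5$ with $\mathcal E(S)>2^{i+1}C$. The search terminates by Lemma~\ref{le:infinite}, and then $\rho(S)<2^{-i-1}$.

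If machine $i$ halts, set $j=\max(i,T_i)$. We have
\[
2^{-i}S^{-\lambda_j}\le\rho(S)<2^{-i-1},
\]
and hence $T_i\le j<\log_2\log_2S$. Running the machine for this many steps thus decides whether it halts.

Finally, the values of $\de'$ on one ball suffice to compute it everywhere. Indeed, Proposition~\ref{pr:canon}(a) supplies a computable radius of holomorphy and a computable bound on each bounded region. Cauchy's estimates then control both the evaluation of Taylor coefficients by finite differences and the truncation of Taylor series. Any prescribed point is reached by finitely many re-expansions along a segment.
\end{proof}

The same obstruction arises in the generalized Bayes setting of \cite{ms21}. Let $\tilde\de$ be the posterior mean when $\Q\x$ has the improper density $M$; this estimator is computable. Inequality \eqref{eq:jensen} with $\xi\equiv1$ shows that $\int\|\tilde\de-\de\|^2(M*\phi)<\infty$. Hence $B(\tilde\de,\pi)\le C/\rho(S)$ for the priors in Lemma~\ref{le:upper}, and that lemma holds for every improvement of $\tilde\de$. Thus $\tilde\de$, too, has no computable admissible improvement.

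\section{Approximate Improvement in High Dimensions}
\label{se:hard}

In view of Theorem~\ref{th:neg}, one might accept some additional MSE in return for an admissible estimator which is easy to evaluate. We now show that the required concession can be as large as the LS error itself.

Take ${\bf H}={\bf C}_\w={\bf I}$, so that $\z=\y$ and LS has MSE $m$. A sequence of estimators, indexed by $m$, is \emph{tractable} if circuits of size polynomial in $m$ evaluate it to within $o(\sqrt m)$, uniformly over inputs whose coordinates have binary expansions of at most $m$ bits.

We assume that there exist one-way functions secure against polynomial-size circuits. By \cite{hill99}, there is then a polynomial-time \emph{pseudorandom generator}. It expands $k$ random bits into any prescribed polynomial number of bits, which no polynomial-size circuit distinguishes from uniform bits with inverse-polynomial advantage.

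\begin{theorem}\label{th:hard}
Under this assumption, for each rational $0<\epsilon<1/2$ and all large $m$, there are finite sets $\mathcal S_m\subset\R^m$ and polynomial-time estimators $\de_m$ such that:

(a) $\de_m$ strictly dominates LS, and its MSE on $\mathcal S_m$ is at most $m^\epsilon+4$.

(b) Every tractable sequence of monotone estimators $\de'_m$ with $\sup_\x R(\de'_m,\x)=O(m)$ satisfies
\[
\max_{\x\in\mathcal S_m}R(\de'_m,\x)\ge(1-o(1))\,m .
\]

(c) Every tractable sequence of admissible estimators $\de'_m$ satisfies
\[
\sup_\x\,[R(\de'_m,\x)-R(\de_m,\x)]\ge(1-o(1))\,m .
\]
\end{theorem}

The constant $1$ in (c) is optimal. Indeed, the admissible estimator of \cite{kubokawa91} is given by one-dimensional integrals and has MSE at most $m$. Part (b) also covers regularized LS with an arbitrary penalty, convex or not. To see that such an estimator is monotone, add the optimality inequalities at two inputs.

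The proof places the seed of a generator in a few weak coordinates. An ordinary estimator can read the seed, whereas a monotone one cannot rely heavily on so small a part of its input. This resembles the cryptographic obstructions to robust classification in \cite{bubeck18,dnv19}. Monotonicity is also a known source of computational hardness in mechanism design \cite{pss08}.

\begin{proof}
Let $k=\lceil m^\epsilon\rceil$ and $L=\lceil\log m\rceil$, and let $N$ be the power of two in $[m,2m)$. We split vectors into blocks of lengths $k$ and $m-k$. Interpret the output of the generator on a seed $\bb\in\{\pm1\}^k$ as a point $G(\bb)$ of the grid
\[
\Gamma=\{0,1/N,\ldots,N^4-1/N\}^{m-k}.
\]
Let $\mathcal S_m$ consist of the vectors $(L\bb,G(\bb))$.

(a) Given $\y=(\y_1,\y_2)$, put $\bc=G(\operatorname{sgn}\y_1)$, with $\operatorname{sgn}0=1$, and define
\[
\de_m(\y)=\Bigl(\y_1,\ \bc+\Bigl(1-\frac{m-k-2}{\|\y_2-\bc\|^2}\Bigr)_+(\y_2-\bc)\Bigr).
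\]
Conditionally on $\y_1$, the second block is a positive-part James--Stein estimator centered at $\bc$. Its MSE is always below $m-k$, and is at most $2$ when $\x_2=\bc$ \cite{lehmann98}. Thus $\de_m$ strictly dominates LS. On $\mathcal S_m$, the seed is misread with probability at most $ke^{-L^2/2}=o(1/m)$, so the MSE is at most $k+2+o(1)$.

(b) Write $\de'=\de'_m$ and $\ga(\q)=\de'(\q)-\q$. We first show that
\begin{equation}\label{eq:gammabound}
\|\ga(\q)\|\le C\sqrt m\qquad\text{for all }\q .
\end{equation}
For a unit vector $\bu$, take $\x=\q+\sqrt m\,\bu$ and $\y=\x+\w$. Monotonicity gives
\begin{align*}
0&\le E\{(\de'(\y)-\de'(\q))^T(\sqrt m\,\bu+\w)\}\\
&\le\sqrt{2mR(\de',\x)}+m-\sqrt m\,\bu^T\ga(\q),
\end{align*}
which implies \eqref{eq:gammabound}.

Next, let $\bb$ be uniformly distributed. We claim that there is a fixed vector $\boldsymbol\mu$ such that
\begin{equation}\label{eq:prg}
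\bigl\|E_\bb\,\ga_2(\zero,G(\bb)+\bv)-\boldsymbol\mu\bigr\|=o(\sqrt m),
\end{equation}
uniformly over $\bv\in N^{-1}\mathbb Z^{m-k}$ with $\|\bv\|_\infty\le m$.

To see this, replace $\ga$ by its circuit approximation $\tilde\ga$, at a cost of $o(\sqrt m)$. Comparing a coordinate of $\tilde\ga_2(\zero,\cdot+\bv)$ with a threshold is a test of polynomial size. The worst shift, coordinate and threshold can be built into the circuit, so all such tests have uniformly negligible advantage. Integrating over thresholds and using \eqref{eq:gammabound}, we may replace $G(\bb)$ by a uniform point $\boldsymbol U$ of $\Gamma$, at a cost of $o(1)$. The total variation distance between $\boldsymbol U+\bv$ and $\boldsymbol U$ is at most $m^2/N^4$. Hence \eqref{eq:prg} holds with $\boldsymbol\mu=E\,\tilde\ga_2(\zero,\boldsymbol U)$.

Now let $\x=(L\bb,G(\bb))$, $\y=\x+\w$ and $\tau=m^{-1/8}$. Obtain $\bv$ from $(1-\tau)\w_2$ by rounding each coordinate toward zero to a multiple of $1/N$, and clipping it at $\pm m$. Then
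\[
E\,\bv=\zero,\qquad E\|\bv-(1-\tau)\w_2\|^2=O(1/m).
\]
We compare $\y$ with the point $\q=(\zero,G(\bb)+\bv)$, from which the seed has been erased. Put
\[
\bd=\y-\q=(\y_1,\w_2-\bv).
\]
Since $E\|\y_1\|^2=k(L^2+1)=O(\sqrt m)$, we have $E\|\bd\|^2=(1+o(1))\tau^2m$. The inequality $(\de'(\y)-\de'(\q))^T\bd\ge0$ can be rearranged as
\begin{multline*}
(\de'(\y)-\x)^T\bd\ge\bv^T\bd_2-L\bb^T\y_1\\
+\ga_1(\q)^T\y_1+\ga_2(\q)^T\bd_2 .
\end{multline*}
The first term on the right has expectation $\tau(1-\tau)(m-k)+O(1)$. The second has expectation $O(\sqrt m)$, and the third has expectation $O(m^{3/4})$ by \eqref{eq:gammabound}. For the last term, condition on $\w_2$ and apply \eqref{eq:prg}. As $E\,\bd_2=\zero$, its expectation is $o(\sqrt m)\,E\|\bd_2\|=o(\tau m)$. Since $\tau m=m^{7/8}$, we arrive at
\[
E\{(\de'(\y)-\x)^T\bd\}\ge(1-o(1))\,\tau m .
\]
The Cauchy--Schwarz inequality gives $E\|\de'(\y)-\x\|^2\ge(1-o(1))m$, which proves (b).

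(c) Admissible estimators are monotone, by Proposition~\ref{pr:canon}(a). For those $m$ with $\sup_\x R(\de'_m,\x)>2m$, the assertion follows from $R(\de_m,\x)<m$. Along the remaining values of $m$, it follows from (a) and (b).
\end{proof}

\section{Discussion}
\label{se:discuss}

Theorem~\ref{th:pos} establishes computability, but does not provide a practical design. The approximation procedure is the same for all estimators. Its stopping rule uses constants which depend on the estimator, and the bounds we give on the size of the search are very large. Efficient procedures for particular rules, such as the BMEs, remain to be found. Note also that the threshold in Theorems~\ref{th:pos} and~\ref{th:neg} concerns classes of estimators: an individual rule with $\kappa\ge1$ may still have a computable admissible improvement.

The estimators in Theorems~\ref{th:neg} and~\ref{th:hard} were built for the purpose, but both belong to familiar families. The first is a James--Stein rule with a monotone coefficient, and the second shrinks toward a center chosen from the data. No general method of admissible improvement can cover the first family, and no efficient one can cover the second.

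Theorem~\ref{th:hard} is conditional on the existence of one-way functions. It also requires the estimator to be evaluated on all inputs of bounded precision, including some which are atypical under the noise model. Within these limits, it shows that restricting attention to admissible estimators, which costs nothing when computation is unlimited, can cost almost the entire gain over LS when computation is limited to polynomial time.

\section{Conclusion}

We have examined whether the admissible improvement promised by the complete class theorem can be found in the Gaussian linear model. It can be computed for estimators with bounded correction and tail index below one, which include the standard Stein-type rules. At index one, the task can be equivalent to the halting problem. In high dimensions, even a rough substitute is out of reach of efficient algorithms, provided that one-way functions exist. These results give a reason to use simple inadmissible estimators: an admissible estimator that is as good may be impossible to compute.

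\end{document}
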